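\documentclass{amsart}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Main Theorem}

\newcommand{\Val}{\mathrm{Val}}
\newcommand{\Lin}{\mathrm{Lin}}
\newcommand{\Only}{\mathrm{Only}}
\newcommand{\Exactly}{\mathrm{Exactly}}
\newcommand{\ZF}{\mathrm{ZF}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\HF}{\mathrm{HF}}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\LL}{\mathcal{L}}

\title[Countable-model potentialism]{The modal logic of countable-model potentialism is not axiomatizable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that no algorithm can list the propositional modal principles valid for the countable models of set theory, when possibility means truth in a larger model and parameters are allowed. At every world these validities lie strictly between S4 and S4.2 and form a $\Pi^0_1$-hard set. This refutes the identification of the logic as S4.3 by Hamkins and Linnebo, and it holds for every consistent extension of $\ZF$. We determine exactly the valid formulas whose variables occur only in the form $\Diamond\Box p$. They are the formulas true of all colorings of the linear extensions of finite partial orders, and we reduce the word problem for groups to them. The complexity comes from the axiom of foundation: with the anti-foundation axiom in its place, the logic is exactly S4.2. It is also exactly S4.2 when only ordinal parameters are allowed.
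\end{abstract}

\maketitle

\noindent
A set-theoretic potentialist holds that any universe of sets we have reached can be enlarged. Each precise account of enlargement makes certain modal principles valid, and Hamkins and Linnebo~\cite{HL22} proposed to compare these accounts by calculating their principles. For the standard accounts, the calculation has ended in a familiar decidable logic. Forcing gives S4.2~\cite{HL08}, and the rank-initial segments of the universe give S4.3~\cite{HL22}. Top-extensions and end-extensions of models of set theory give S4~\cite{HWoo17,HWil19}, as do end-extensions of models of arithmetic~\cite{Ham18}. Hamkins and Wo\l oszyn~\cite{HWol24} pose the same problem for the models of an arbitrary first-order theory under the substructure relation; see also Saveliev and Shapirovsky~\cite{SS18}.

We show here that for the models of set theory themselves, no answer of this kind exists. The system in question is \emph{countable-model potentialism}, one of the six principal conceptions of~\cite{HL22}. Its worlds are the countable models of set theory, and a world accesses the worlds of which it is a substructure. We write $\Val(W,\LL_{\in,W})$ for the set of propositional modal formulas valid at $W$ under substitution of first-order assertions with parameters from $W$, and $\Val(W,\LL^\Diamond_{\in,W})$ when the substituted assertions may also be modal.

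\begin{maintheorem}
Let $T$ be a consistent extension of $\ZF$ in the language of set theory. In the potentialist system of countable models of $T$ under the substructure relation, every world $W$ obeys
$$\mathrm{S4}\ \subsetneq\ \Val(W,\LL^\Diamond_{\in,W})\ \subseteq\ \Val(W,\LL_{\in,W})\ \subsetneq\ \mathrm{S4.2}.$$
Both sets of validities are $\Pi^0_1$-hard. In particular, neither is decidable and neither has a computable axiomatization.
\end{maintheorem}

This contradicts the theorem of~\cite[\S3.9]{HL22}, according to which both sets are S4.3 when $T=\ZFC$.\footnote{References to \cite{HL22} follow the version arXiv:1708.01644.} The argument there uses Hamkins's theorem that the countable models of set theory are linearly pre-ordered by embeddability~\cite{Ham13}. It is sound for sentences, but those embeddings need not respect parameters. For example, let $a=\{1\}$ and $b=\{2\}$. One extension has an object $z$ with $a\in z\in b$, and another has an object $z'$ with $b\in z'\in a$. No model of foundation has both. This obstacle to amalgamating acyclic digraphs was observed by Hamkins in~\cite[\S2]{Ham13}.

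The example describes all the branching there is. The membership paths among finitely many parameters form a partial order, which can be refined at will as the universe grows. Once that order is linear, any two futures can be amalgamated over the parameters. We make this precise in section~\ref{Section.semantics}. In section~\ref{Section.tools} we deduce an exact description of a fragment of the validities and show that this fragment encodes the word problem of a finitely presented group. Section~\ref{Section.sets} applies these tools to set theory.

The closest undecidability results concern Medvedev's logic, recently shown undecidable by Almeida and Knudstorp~\cite{AK26} and by Pawlowski~\cite{Paw26}, and the logic of the faces of cubes, shown undecidable by Xiao~\cite{Xia26}. Those theorems allow arbitrary valuations on finite frames. A single partial order here stands for many worlds, and only valuations determined by the terminal points of the frame can be transferred in both directions. In Medvedev's frames such valuations give a decidable logic, essentially inquisitive logic~\cite{CR11}. We therefore need a different reduction. It shares with tiling reductions the idea of finding a grid in the frame, but it uses none of those results.

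\section{The semantics of substructure potentialism}\label{Section.semantics}

A \emph{digraph} is a structure with one binary relation, written $\in$. A \emph{path} of length $k\geq1$ from $x$ to $y$ is a sequence $x=x_0\in x_1\in\cdots\in x_k=y$. Here $k$ is always a standard natural number. A digraph is \emph{acyclic} if no point has a path to itself. An \emph{embedding} is an isomorphism with a substructure. An embedding $j:G\to H$ is \emph{faithful} if, whenever $H$ has a path of length $k$ from $j(x)$ to $j(y)$, then $G$ has a path of length $k$ from $x$ to $y$.

Let $\W$ be a nonempty class of digraphs, called \emph{worlds}, which is closed under isomorphism. We write $W\subseteq U$ when $W$ is a substructure of $U$. Quantifiers range over the current world, and $W\models\Diamond\psi(\vec a)$ means that $U\models\psi(\vec a)$ for some world $U\supseteq W$. The operator $\Box$ is dual. A propositional modal formula is \emph{valid} at $W$ for a class of assertions if all its substitution instances from that class are true at $W$. Since the substructure relation is reflexive and transitive, S4 is always valid.\footnote{If the worlds form a proper class even up to isomorphism, then statements about all modal assertions are to be read as schemes.}

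Any isomorphism of worlds carries each extension of one to an extension of the other. By induction on formulas, isomorphisms therefore preserve modal truth; this is the renaming lemma of~\cite{HWol24}. We use it freely to replace embeddings by inclusions. In particular, if $j:U\to N$ is an embedding of worlds and $U\models\Box\psi(\vec a)$, then $N\models\Box\psi(j(\vec a))$.

We need two ways of building digraphs from worlds. To \emph{bridge} finitely many pairs $(x,y)$ in a world, add for each pair a new point $z$ with $x\in z\in y$, and add no other edges. To \emph{glue} two worlds that have finitely many points in common and agree on the relation among those points, take the union of their points and of their edges. Let us say that $\W$ is \emph{accommodating} if
\begin{enumerate}
\item every world is acyclic;
\item every finite acyclic digraph embeds faithfully into every world; and
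\item every acyclic digraph obtained from worlds by bridging or by gluing embeds faithfully into some world.
\end{enumerate}

By an \emph{order} we mean a strict partial order on a finite set. A \emph{refinement} of an order $P$ is an order $Q\supseteq P$ on the same set, and $\Lin(P)$ is the set of linear refinements of $P$. Fix distinct objects $\vec a=(a_0,\dots,a_{n-1})$. Every acyclic world $U$ containing them determines the order
$$P_U=\{(i,j)\mid U\text{ has a path from }a_i\text{ to }a_j\}.$$
Clearly $U\subseteq U'$ implies $P_U\subseteq P_{U'}$.

\begin{theorem}\label{Theorem.refine}
Suppose that $\W$ is accommodating and that the world $W$ contains $\vec a$.
\begin{enumerate}
\item If $U\supseteq W$ and $Q$ refines $P_U$, then there is a world $U'\supseteq U$ with $P_{U'}=Q$, which satisfies $\exists z\,(a_i\in z\in a_j)$ for every $(i,j)\in Q$.
\item If $U_0,U_1\supseteq W$ and the orders $P_{U_0}$ and $P_{U_1}$ have a common refinement, then $U_1$ embeds into some world extending $U_0$ by a map fixing $\vec a$.
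\end{enumerate}
\end{theorem}

\begin{proof}
For statement 1, let $G$ arise from $U$ by bridging the pairs $(a_i,a_j)$ for $(i,j)\in Q$. Cut any path in $G$ from $a_i$ to $a_j$ at its visits to the parameters. The new points are adjacent only to parameters, so each piece is a bridge or a path in $U$. Since $Q$ is transitive and contains $P_U$, it follows that $(i,j)\in Q$. A cycle in $G$ would have to use a new point, and hence a parameter, which is impossible because $Q$ is irreflexive. So $G$ embeds faithfully into a world, and after renaming this is the desired $U'$.

For statement 2, rename $U_1$ so that it meets $U_0$ exactly in $\vec a$, and glue the two worlds. A cycle avoiding the parameters would lie entirely in one of them. A cycle through a parameter could be cut into paths between parameters, each lying in $U_0$ or in $U_1$, and this would give a cycle in the common refinement. So the union is acyclic and embeds into a world.
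\end{proof}

\section{Some tools for proving undecidability}\label{Section.tools}

The \emph{refinement frame} of an order $P$ is the Kripke frame consisting of the refinements of $P$ under inclusion. Its terminal points are the members of $\Lin(P)$. Given a valuation on this frame, we say that a linear order has \emph{color} $p$ if the variable $p$ is true there. Every order has a linear refinement, and so
$$Q\models\Diamond\Box p\qquad\Longleftrightarrow\qquad\text{some member of $\Lin(Q)$ has color $p$.}$$
Call a propositional modal formula \emph{eventual} if it is built from formulas of the form $\Diamond\Box p$ by Boolean connectives and modal operators. The truth of an eventual formula in a refinement frame depends only on the coloring of the linear orders.

\begin{theorem}\label{Theorem.transfer}
If $W$ is a world of an accommodating system, then the following are equivalent for every eventual formula $\varphi$.
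\begin{enumerate}
\item $\varphi\in\Val(W,\LL^\Diamond_{\in,W})$.
\item $\varphi\in\Val(W,\LL_{\in,W})$.
\item $\varphi$ is valid in every refinement frame.
\end{enumerate}
\end{theorem}

\begin{proof}
Consider any substitution $p\mapsto\psi_p$ for the variables of $\varphi$, and let $\vec a$ list its parameters from $W$. Give $L\in\Lin(P_W)$ the color $p$ just in case some world $U\supseteq W$ with $P_U=L$ satisfies $\Box\psi_p$. We claim that for every world $U\supseteq W$ and every eventual formula $\chi$ in these variables,
\begin{equation}\tag{$*$}
U\models\chi(\vec\psi)\qquad\Longleftrightarrow\qquad P_U\models\chi.
\end{equation}

First let $\chi=\Diamond\Box p$. If $\Box\psi_p$ holds in an extension of $U$, then by theorem~\ref{Theorem.refine}(1) it holds in a further extension whose order is linear. That order refines $P_U$ and has color $p$. Conversely, suppose that $L\in\Lin(P_U)$ has color $p$, as witnessed by $U_1$. By theorem~\ref{Theorem.refine}(2), the world $U_1$ embeds over $\vec a$ into an extension of $U$, and this extension satisfies $\Box\psi_p$. The Boolean steps of the induction are immediate. The modal step holds because, by theorem~\ref{Theorem.refine}(1), the orders of the extensions of $U$ are exactly the refinements of $P_U$. This proves $(*)$, and with it the implication $3\to1$. The implication $1\to2$ is trivial.

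For $2\to3$, suppose that $\varphi$ fails at an order $P$ under some coloring of $\Lin(P)$. Regard $P$ as a digraph and embed it faithfully into $W$, with image $\vec a$. Then $P_W=P$. Let
$$\psi_p\ =\ \bigvee_{L\text{ has color }p}\ \ \bigwedge_{(i,j)\in L}\exists z\,(a_i\in z\in a_j).$$
If $L$ has color $p$, then theorem~\ref{Theorem.refine}(1) provides an extension of $W$ with order $L$ satisfying $\psi_p$. Since $\psi_p$ is existential, that world satisfies $\Box\psi_p$. Conversely, a world with linear order $L$ can satisfy only the disjunct corresponding to $L$. So the coloring induced by this substitution is the given one, and $\varphi(\vec\psi)$ fails at $W$ by $(*)$.
\end{proof}

We turn to the geometry of $\Lin(Q)$. Two linear orders are \emph{adjacent} if one arises from the other by exchanging two consecutive elements. If $L$ and $L'$ are adjacent, then $\Lin(L\cap L')=\{L,L'\}$. The next theorem says that $\Lin(Q)$ becomes simply connected when its squares and hexagons are filled in. It is a form of the Matsumoto--Tits theorem on braid moves (see~\cite[\S3.3]{BB05}), and we include the short proof.

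\begin{theorem}\label{Theorem.potential}
For every order $Q$, the set $\Lin(Q)$ is connected under adjacency. Suppose furthermore that $\Gamma$ is a group and that $\gamma:\Lin(Q)^2\to\Gamma$ satisfies
$$\gamma(L,L')\,\gamma(L',L'')=\gamma(L,L'')$$
whenever $L,L',L''\in\Lin(R)$ for a refinement $R$ of $Q$ with $|\Lin(R)|\leq6$. Then there is $F:\Lin(Q)\to\Gamma$ such that $F(L')=F(L)\,\gamma(L,L')$ for all adjacent $L,L'\in\Lin(Q)$.
\end{theorem}

\begin{proof}
Fix $L_0\in\Lin(Q)$, and let $d(L)$ be the number of pairs on which $L$ and $L_0$ disagree. Such pairs are incomparable in $Q$. A \emph{descent} of $L$ is a pair of this kind that is consecutive in $L$. Every $L\neq L_0$ has a descent, and exchanging it gives a member of $\Lin(Q)$ with $d$ smaller by one. This proves connectedness.

The hypothesis gives $\gamma(L,L)=1$, and also $\gamma(L',L)=\gamma(L,L')^{-1}$ for adjacent $L,L'$. Of two adjacent orders, one arises from the other by exchanging a descent. So it suffices to set $F(L_0)=1$, to define $F(L)=F(L')\gamma(L',L)$ recursively, where $L'$ arises from $L$ by exchanging a descent, and to show that the choice of descent does not matter.

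Let $L'$ and $L''$ come from two different descents of $L$. These are either disjoint, or they overlap in three consecutive elements, whose order $L_0$ reverses completely. Form $R$ from $L$ by forgetting the order within the two pairs, or within the triple. Then $R$ refines $Q$, and $\Lin(R)$ is a cycle of length $4$ or $6$ in which $L'$ and $L''$ are the neighbors of $L$. Every member of this cycle other than $L$ has smaller $d$. Going around the cycle the long way, the induction hypothesis and the identity for $R$ give $F(L'')=F(L')\gamma(L',L'')$. Hence $F(L'')\gamma(L'',L)=F(L')\gamma(L',L)$.
\end{proof}

The reduction uses the Novikov--Boone theorem in its usual effective form: there is a finitely presented group $\Gamma$ for which the set of words representing the identity is many-one complete among the computably enumerable sets (see~\cite[chapter~12]{Rot95}). Given a word $w$, we shall write a formula describing a rectangle whose bottom side spells $w$ and whose other sides are trivial. An arbitrary model of this formula need not be a rectangle. But it will have four uniquely determined corners, joined by four paths, and theorem~\ref{Theorem.potential} will show that the resulting loop is trivial in $\Gamma$.

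\begin{theorem}\label{Theorem.word-problem}
From a nonempty word $w$ in the generators of $\Gamma$ and their inverses, one can compute an eventual formula $\theta_w$ that is satisfiable in a refinement frame if and only if $w=1$ in $\Gamma$.
\end{theorem}

\begin{proof}
Include the words $xx^{-1}$ and $x^{-1}x$ among the relators, for every generator $x$. Then a word represents the identity exactly when it can be changed into the empty word by inserting and deleting relators. Let $\ell\geq2$ bound the lengths of the relators, and let $S$ be the finite set of elements of $\Gamma$ of word length at most $20\ell$. Let $w$ have length $n$, and for $h\leq n$ let $w_h\in\Gamma$ be the value of its prefix of length $h$.

\smallskip\noindent\emph{The colors.}
A color is a quadruple $c=(\rho_c,f_c,h_c,\sigma_c)$ with
$$\rho_c\in(\mathbb Z/11)^2,\qquad f_c:(\mathbb Z/11)^2\to S,\qquad h_c\in\{0,\dots,n\},$$
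and with $\sigma_c$ a subset of the four \emph{sides} $\{\text{bottom},\text{right},\text{top},\text{left}\}$. We require $h_c=0$ if $\text{left}\in\sigma_c$, and $h_c=n$ if $\text{right}\in\sigma_c$. We identify each side with the set of colors $c$ for which it belongs to $\sigma_c$, and we define the \emph{corners}
\begin{align*}
A&=\text{bottom}\cap\text{left},& B&=\text{bottom}\cap\text{right},\\
C&=\text{top}\cap\text{right},& D&=\text{top}\cap\text{left}.
\end{align*}
Put $\gamma(c,c')=f_c(\rho_{c'})$. A set $Z$ of colors is \emph{coherent} if the following hold for all $c,c',c''\in Z$.
\begin{enumerate}
\item[(a)] $\gamma(c,c')\,\gamma(c',c'')=\gamma(c,c'')$.
\item[(b)] If $c$ and $c'$ are both bottom colors, then $|h_c-h_{c'}|\leq5$ and $\gamma(c,c')=w_{h_c}^{-1}w_{h_{c'}}$.
\item[(c)] If $c$ and $c'$ are both right, both top, or both left colors, then $\gamma(c,c')=1$.
\end{enumerate}
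Coherence is decidable uniformly in $w$. It refers only to products within the fixed finite set $S$ and to the values of words of length at most $5$.

\smallskip\noindent\emph{The formula.}
Take a variable $p_c$ for each color, and let $E_c=\Diamond\Box p_c$. For a set $Z$ of colors, write
$$E_Z=\bigvee_{c\in Z}E_c,\qquad\Only(Z)=\bigwedge_{c\notin Z}\neg E_c,\qquad\Exactly(Z)=\Only(Z)\wedge\bigwedge_{c\in Z}E_c.$$
Let $\theta_w$ be the conjunction of the following formulas.
\begin{enumerate}
\item $\Box\Diamond\bigvee_c\Exactly(\{c\})$.
\item $\Box\neg\Exactly(Z)$, for every incoherent $Z$ with $|Z|\leq6$.
\item $E_A\wedge E_C$.
\item $\Box\bigl[(E_A\wedge E_C)\leftrightarrow(E_B\wedge E_D)\bigr]$.
\item $\Box\bigl[(E_A\wedge E_C)\to\Diamond\bigl(E_X\wedge E_Y\wedge\Only(s)\bigr)\bigr]$, where $(X,Y,s)$ is each of
$$(A,B,\text{bottom}),\quad(B,C,\text{right}),\quad(C,D,\text{top}),\quad(D,A,\text{left}).$$
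\end{enumerate}

\smallskip\noindent\emph{If $\theta_w$ is satisfiable, then $w=1$.}
Suppose that $\theta_w$ holds at an order $P$. By clause 1, each $L\in\Lin(P)$ has exactly one color $c(L)$. By clause 2, whenever a refinement $R$ of $P$ has $|\Lin(R)|\leq6$, the colors occurring in $\Lin(R)$ form a coherent set.

By clause 3, there is a refinement $Q$ of $P$ that is maximal under inclusion among those satisfying $E_A\wedge E_C$. Let $L,M\in\Lin(Q)$ have colors in $A$ and $C$, respectively. The order $L\cap M$ refines $Q$ and satisfies $E_A\wedge E_C$, and so $L\cap M=Q$. This equation determines each of $L$ and $M$ from the other, since they must agree on the pairs comparable in $Q$ and disagree on all the rest. Thus $\Lin(Q)$ has a unique member $L_A$ with color in $A$ and a unique member $L_C$ with color in $C$. By clause 4, the order $Q$ is also maximal among the refinements satisfying $E_B\wedge E_D$. The same argument gives unique members $L_B$ and $L_D$ with colors in $B$ and $D$.

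By (a) and theorem~\ref{Theorem.potential}, there is $F:\Lin(Q)\to\Gamma$ such that
$$F(L)^{-1}F(L')=\gamma(c(L),c(L'))\qquad\text{for adjacent }L,L'\in\Lin(Q).$$
By clause 5, some refinement $R$ of $Q$ has only bottom colors and satisfies $E_A\wedge E_B$. By uniqueness, $L_A,L_B\in\Lin(R)$, and these are joined by a chain of adjacent members of $\Lin(R)$. The colors of any two adjacent orders form a coherent set, so (b) applies at each step. The product along the chain telescopes, and we obtain
$$F(L_A)^{-1}F(L_B)=w_0^{-1}w_n=w_n.$$
For the other three sides, the same reasoning with (c) gives
$$F(L_B)=F(L_C)=F(L_D)=F(L_A).$$
Hence $w_n=1$.

\smallskip\noindent\emph{If $w=1$, then $\theta_w$ is satisfiable.}
Choose words $u_0=w,u_1,\dots,u_m$, with $u_m$ empty, each arising from the previous one by insertion or deletion of a relator. Let $k$ be the greatest of their lengths. For $(i,t)$ in the grid $[0,k]\times[0,m]$, let $g(i,t)\in\Gamma$ be the value of the prefix of $u_t$ of length $\min(i,|u_t|)$. Then $g(i,0)=w_{\min(i,n)}$, and $g$ is identically $1$ on the other three sides.

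Horizontal neighbors have values at distance at most $1$ in the word metric. Vertical neighbors have values at distance at most $2\ell$. To see this, compare the prefixes of length $i$ of $\alpha\beta$ and $\alpha r\beta$, where $r$ is a relator. For $i\leq|\alpha|$ they are equal. For $|\alpha|<i<|\alpha r|$ both values lie within $\ell$ of the value of $\alpha$. For larger $i$, the second has the same value as the prefix of $\alpha\beta$ of length $i-|r|$. It follows that $g(x)^{-1}g(y)\in S$ for all grid points $x,y$ with $y-x\in[-5,5]^2$.

Assign a color $c_x$ to each grid point $x=(i,t)$ as follows. Its first entry is $x$ modulo $11$. Its function sends $\rho$ to $g(x)^{-1}g(y)$, where $y$ is the unique point of $x+[-5,5]^2$ congruent to $\rho$ modulo $11$; if $y$ is outside the grid, the value is $1$. Its third entry is $\min(i,n)$, and its last entry is the set of sides of the grid on which $x$ lies. A subrectangle showing at most six colors has at most six rows and at most six columns, because of the first entries. So $\gamma(c_x,c_y)=g(x)^{-1}g(y)$ for any two of its points, and its set of colors is coherent.

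It remains to realize the grid as $\Lin(P)$. The order $P$ has a lower block entirely below an upper block. The lower block is a chain of $k$ elements together with one element incomparable to them, and the upper block is a chain of $m$ elements together with one element incomparable to them. A linear refinement is determined by the positions $(i,t)$ at which the two extra elements are inserted into their chains. An arbitrary refinement confines each extra element to an interval of positions, and all choices of nonempty intervals occur. So the sets $\Lin(Q)$, for $Q$ refining $P$, are exactly the nonempty subrectangles of the grid.

Color $\Lin(P)$ accordingly. Clauses 1 and 3 are immediate, and we have just verified clause 2. A subrectangle contains two opposite corners only if it is the whole grid, which gives clause 4. The four sides of the grid witness clause 5.
\end{proof}

\begin{corollary}\label{Corollary.hard}
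At every world $W$ of an accommodating system, the eventual formulas in $\Val(W,\LL_{\in,W})$ and in $\Val(W,\LL^\Diamond_{\in,W})$ form one and the same $\Pi^0_1$-complete set. This set does not depend on the world or on the system. In particular, both sets of validities are $\Pi^0_1$-hard.
\end{corollary}

\begin{proof}
By theorem~\ref{Theorem.transfer}, this is the set of eventual formulas valid in all refinement frames. Its complement is computably enumerable, since those frames are finite and can be listed. By theorem~\ref{Theorem.word-problem}, it contains $\neg\theta_w$ exactly when $w\neq1$ in $\Gamma$.
\end{proof}

\section{Set-theoretic potentialism under the substructure relation}\label{Section.sets}

\subsection{Introduction}
We now apply these tools to the countable models of set theory. The outcome depends on the parameters allowed and on the axiom of foundation, as the following summary shows. The first line is the part of the analysis in~\cite[\S3.9]{HL22} that is unaffected by our results. Each line holds at every world, for both first-order and modal substitution instances.

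\medskip
\begin{center}\small
\begin{tabular}{lll}
\textbf{Theory}&\textbf{Parameters}&\textbf{Validities}\\[2pt]
$\ZFC$&none&between S4.3 and S5\\
any $T\supseteq\ZF$&ordinals&exactly S4.2\\
any $T\supseteq\ZF$&arbitrary&strictly between S4 and S4.2; $\Pi^0_1$-hard\\
anti-foundational set theory&arbitrary&exactly S4.2
\end{tabular}
\end{center}
\medskip

Until further notice, $T$ is a consistent extension of $\ZF$ and the worlds are its countable models.

\subsection{Building the worlds}
Hamkins~\cite{Ham13} realizes acyclic digraphs as sets by a Mostowski collapse in which each point receives a distinguishing tag. We use the same device, choosing the tags so that no new paths appear.

\begin{theorem}\label{Theorem.embedding}
Every finite acyclic digraph embeds faithfully into $\langle\HF,\in\rangle$, and every countable acyclic digraph $G$ embeds faithfully into a countable model of $T$. Given $e\in G$ and $r<m$, we may also arrange that this model believes the image of $e$ to be finite, of size congruent to $r$ modulo $m$. In particular, the countable models of $T$ form an accommodating system.
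\end{theorem}

\begin{proof}
Suppose first that $G$ is finite. Choose pairwise disjoint nonempty finite sets $\tau_v\subseteq\HF$, for $v\in G$, all of whose members have the same rank $\lambda$. By taking $\lambda$ large, we may prescribe their sizes. Define recursively
$$j(v)=\tau_v\cup\{j(u)\mid u\in^G v\}.$$
Every $j(v)$ has rank greater than $\lambda$. The members of $j(v)$ of rank $\lambda$ form $\tau_v$, so $j$ is injective. Its other members are the $j(u)$ for $u\in^G v$, so $j$ is an embedding. A path from $j(u)$ to $j(v)$ consists of sets of rank greater than $\lambda$. Following it backward from $j(v)$, we see that it is the image of a path in $G$. So $j$ is faithful. By adjusting the size of $\tau_e$, we can give $|j(e)|$ any residue modulo $m$.

Every model of $T$ contains a copy of the standard $\HF$, in which the sets have no further members. So the same map embeds $G$ faithfully into every model of $T$.

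Now let $G$ be countable. Add to $T$ the atomic diagram of $G$ and the required sentence about the size of $e$. Add also, whenever $G$ has no path of length $k$ from $u$ to $v$, the sentence saying that there is no such path. A finite part of this theory concerns a finite substructure of $G$, and it is satisfiable in any model of $T$ by the finite case. A countable model of the whole theory gives the desired embedding. Finally, the models of $T$ are acyclic by the axiom of foundation, so the system is accommodating.
\end{proof}

\subsection{Ordinal parameters}
For upper bounds we use the method of buttons and dials, in the following form \cite[theorem~5]{HL22}, which goes back to~\cite{HL08,HLL15}. Suppose that for all $n$ and $m$ there are statements $b_0,\dots,b_{n-1}$, false at $W$, and statements $d_0,\dots,d_{m-1}$, such that at every world $U$ accessible from $W$:
\begin{itemize}
\item each $b_i$ implies $\Box b_i$, and exactly one $d_r$ is true;
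\item for any $I\subseteq n$ and $r<m$, the world $U$ accesses a world satisfying $d_r$ in which the true $b_i$ are just those true in $U$ together with those for $i\in I$.
\end{itemize}
Then every formula outside S4.2 fails at $W$ under a substitution of Boolean combinations of such statements.

\begin{theorem}\label{Theorem.ordinals}
If parameters are restricted to the ordinals of $W$, then every world $W$ obeys
$$\Val(W,\LL^\Diamond_{\in,\Ord^W})\ =\ \Val(W,\LL_{\in,\Ord^W})\ =\ \mathrm{S4.2}.$$
\end{theorem}

\begin{proof}
Let $\vec a$ be a tuple of distinct ordinals of $W$. Then $P_W$ is linear, and so every extension of $W$ has this same order. Suppose that $U\supseteq W$ has an extension $U_1$ satisfying $\Box\psi(\vec a)$. By theorem~\ref{Theorem.refine}(2), the world $U_1$ embeds over $\vec a$ into an extension of any given $U_0\supseteq U$. So $U\models\Box\Diamond\psi(\vec a)$. Thus the axiom $\Diamond\Box p\to\Box\Diamond p$ holds for these assertions at all worlds accessible from $W$, and S4.2 is valid.

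For the upper bound, let $a_i$ be the natural number $i$ of $W$, and let
$$b_i\ =\ \exists z\,(a_i\in z\in a_{i+1}).$$
These statements are false in $W$, and being existential, they persist once true. For $0<r<m$, let $d_r$ say that $a_0$ is finite, of size congruent to $r$ modulo $m$. Let $d_0$ say that none of these holds.

Given $U\supseteq W$ and $I\subseteq n$, bridge the pairs $(a_i,a_{i+1})$ for $i\in I$. The result is acyclic, since each bridge runs parallel to an existing edge. The only new paths of length $2$ between points of $U$ are the bridges. Theorem~\ref{Theorem.embedding} embeds this digraph faithfully into a world in which $d_r$ holds. By faithfulness, exactly the intended statements $b_i$ are true there.
\end{proof}

\subsection{Arbitrary parameters}
We can now prove the main theorem.

\begin{proof}[Proof of the main theorem]
By theorem~\ref{Theorem.embedding} and corollary~\ref{Corollary.hard}, both sets of validities are $\Pi^0_1$-hard. They are therefore not computably enumerable, whereas the theorems of any computable axiom system are. They contain S4, and by theorem~\ref{Theorem.ordinals} they are contained in S4.2. It remains to see that these two inclusions are strict.

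Let $a=\{1\}$ and $b=\{2\}$ in $W$. There is no path between them in either direction. Let $\psi=\exists z\,(a\in z\in b)$. By theorem~\ref{Theorem.refine}(1), one extension of $W$ satisfies $\psi$, and hence $\Box\psi$. Another has a path from $b$ to $a$, and hence satisfies $\Box\neg\psi$. So $\Diamond\Box\psi\to\Box\Diamond\psi$ fails at $W$.

For a validity outside S4, use three colors and the notation of theorem~\ref{Theorem.word-problem}. Consider the eventual formula
$$\Bigl(E_1\wedge E_2\wedge E_3\wedge\Box\Diamond\bigvee_i\Exactly(\{i\})\Bigr)\ \to\ \Diamond\bigvee_{i<j}\Exactly(\{i,j\}).$$
If the antecedent holds at an order $P$, then each member of $\Lin(P)$ has exactly one color and more than one color occurs. By connectedness, two adjacent members have different colors, and their intersection witnesses the consequent. So this formula is valid at $W$ by theorem~\ref{Theorem.transfer}. But it fails at the root of the S4 frame consisting of a root and three terminal points, when these are given one color each.
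\end{proof}

Hamkins and Linnebo distinguish convergent potentialism, which validates S4.2, from radically branching potentialism, which validates only S4. Countable-model potentialism belongs to neither kind. It branches, but the principle just displayed shows that a choice among three exclusive outcomes can always be narrowed to a choice between two. The full set of such principles is beyond the reach of any formal system.

\begin{corollary}
From any computably axiomatized theory $\Theta$ one can compute a propositional modal formula that is valid with parameters at every world if $\Theta$ is consistent, and at no world otherwise.
\end{corollary}

\begin{proof}
The consistency of $\Theta$ is a $\Pi^0_1$ statement. Apply the reduction of corollary~\ref{Corollary.hard}.
\end{proof}

\subsection{Variations on countable-model potentialism}
The undecidability does not depend on countability, on strong axioms, or on the presence of nonstandard models.

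\begin{theorem}\label{Theorem.variations}
Each of the following systems is accommodating. At each of their worlds, the validities with parameters are therefore $\Pi^0_1$-hard.
\begin{enumerate}
\item The models, the countable models, or the countable computably saturated models of $T_0$. Here $T_0$ is any consistent theory in the language $\{\in\}$ that proves extensionality, the existence of $\emptyset$ and of $x\cup\{y\}$, and the absence of membership cycles of each finite length.
\item The countable well-founded models of $\ZFC$, provided that every real belongs to a countable transitive model of $\ZFC$.
\item The isomorphic copies of the structures $\langle V_\alpha,\in\rangle$, for $\alpha$ in any unbounded class of infinite ordinals.
\end{enumerate}
\end{theorem}

\begin{proof}
In every case the worlds are acyclic and contain a copy of $\HF$ with no further members, so they faithfully embed all finite acyclic digraphs. For statement 1, the compactness argument of theorem~\ref{Theorem.embedding}, without the clause about $e$, applies to $T_0$ and to digraphs of any size. Every countable model has a countable computably saturated elementary extension, and elementary embeddings are faithful.

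For statements 2 and 3, let $G$ be an acyclic digraph obtained from well-founded worlds by bridging or gluing. An infinite descending sequence in $G$ would visit each point at most once. It would eventually avoid the finitely many new or shared points, and then remain inside one of the original worlds. So $G$ is well-founded. Take an ordinal $\lambda$ above the ranks of the points of $G$, and define
$$j(v)=\bigl\{\{v,\lambda\}\bigr\}\cup\{j(u)\mid u\in^G v\}.$$
The tags $\{v,\lambda\}$ are distinct and have the same rank. As before, $j$ is a faithful embedding into any transitive set containing its range, which proves statement 3. For statement 2, take the domain of $G$ to be $\omega$, and carry out the recursion in a countable transitive model of $\ZFC$ containing $G$.
\end{proof}

The computably saturated case is the multiverse of Gitman and Hamkins~\cite{GH10}, which~\cite{HL22} proposes for study under the substructure relation. Statement 3 shows what becomes of rank potentialism, and of Grothendieck--Zermelo potentialism under the universe axiom, when arbitrary $\in$-embeddings replace inclusions.

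\subsection{Potentialism without foundation}
The only obstacle to amalgamation in our arguments was the prohibition of cycles. Removing it restores a familiar logic. Let $T_{\mathrm{AFA}}$ be $\ZFC$ with foundation replaced by the anti-foundation axiom. This theory is consistent if $\ZFC$ is, and it proves the solution lemma: every system of equations $x_v=\tau_v\cup\{x_u\mid u\in^G v\}$, with $G$ a digraph and the $\tau_v$ given sets, has a solution~\cite{Acz88}.

\begin{theorem}
In the system of countable models of $T_{\mathrm{AFA}}$ under the substructure relation, every world $W$ obeys
$$\Val(W,\LL^\Diamond_{\in,W})\ =\ \Val(W,\LL_{\in,W})\ =\ \mathrm{S4.2}.$$
\end{theorem}

\begin{proof}
Let $G$ be any finite digraph. Choose the sets $\tau_v$ as in theorem~\ref{Theorem.embedding}, and use the solution lemma in a model of $T_{\mathrm{AFA}}$ to solve the equations for $j$. Each $j(v)$ has a member of rank $\lambda$, so it is not a well-founded set of rank at most $\lambda$. It is therefore neither a tag nor in the transitive closure of a tag. This is all that was needed to show that $j$ is a faithful embedding. By compactness, every countable digraph embeds faithfully into a world, with the same control over the size of one designated point.

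It follows that any two extensions of a world can be amalgamated over any finite tuple of its elements. The first part of the proof of theorem~\ref{Theorem.ordinals} now shows that S4.2 is valid with arbitrary parameters, and the second part gives the upper bound without change.
\end{proof}

For the models of $\ZFC$, we have determined the eventual validities exactly, but for the full set of validities we have only a lower bound on the complexity. We do not know whether that set is itself $\Pi^0_1$, whether it is the same at all worlds, or whether modal substitution instances refute any formula that first-order instances do not. Answering these questions appears to require an understanding of the models that lie between a world and one of its extensions, which the eventual formulas allowed us to ignore.

\end{document}
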